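# Ensemble inequivalence and universality of phase transitions for nonlinear Fofonoff flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional and geophysical flows that maximize a non-quadratic entropy at fixed energy and circulation. For any domain, topography and strongly concave entropy, we prove that microcanonical phase transitions occur only where the grand canonical ensemble is inequivalent. For the two-level entropy without topography, we determine this region at all energies. We then prove that, inside the inequivalence region, the phase diagram can be prescribed. For the Euler equation in a disk, every Landau function of one order parameter is realized by a nearly Gaussian prior. With one fixed quadratic topography, the same holds for two order parameters with parity symmetries, in both the microcanonical and the canonical ensemble. These flows therefore exhibit triple points, azeotropy, tricritical, bicritical and tetracritical points, and critical points of every order.

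---

When interactions are long ranged, statistical ensembles can disagree, and the microcanonical entropy can have singularities that short range systems forbid. Bouchet and Barré classified these singularities and noted that many had not been found in any model [1]. Which of them does a given physical system actually possess?

For two-dimensional flows, described by the Robert-Sommeria-Miller (RSM) theory [2], the answer has come a few examples at a time. Inequivalence was established for point vortices [3] and found numerically in a quasi-geostrophic (QG) model [4]. Extending work of Chavanis and Sommeria [5], Venaille and Bouchet solved the case of a quadratic entropy in any domain [6] (see also [7]). They found an inequivalence region bounded by a parabola, and inside it a bicritical point and second order azeotropy. Corvellec and Bouchet then showed that these diagrams are not robust. Treating even entropies perturbatively, they found tricritical points and negative specific heat, governed by the quartic coefficient [8].

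This letter gives two general results. Theorem 1 is non-perturbative. It turns an observation of [6], that the transitions found there lie in the inequivalence region, into a law for all strongly concave entropies, and it replaces the parabola by its nonlinear counterpart. Theorem 2 shows that one fixed flow model realizes every singularity of finite order with up to two order parameters, including those classified in [1].

Several ideas are borrowed. Theorem 1 uses the ordering of minimizers of submodular functionals [9] and a uniqueness argument for sublinear equations [10]. Theorem 2 uses a Lyapunov-Schmidt reduction, as in [8], around the degenerate Bessel flows of the disk [5,11]. Prescribing Taylor coefficients through a nonlinearity is known for parabolic equations [12], and flexibility results exist for spin and symbolic systems [13]. The difficulty here is that only one function of one variable is free, and that the *global* maximizers must be controlled.

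**Euler and QG equations.** Let $\mathcal D$ be a bounded connected Lipschitz domain. We write $\langle\cdot\rangle$ for the integral over $\mathcal D$ and $\|\cdot\|$ for the $L^2$ norm. The potential vorticity $q=\Delta\psi-\psi/R^2+h$ is advected by $\mathbf e_z\times\nabla\psi$, with $\psi=0$ on the boundary and $h$ bounded. Euler flows have $h=0$ and $R=\infty$.

Thus $\psi=-G(q-h)$, where $G=(-\Delta+R^{-2})^{-1}$. The operator $G$ is positive definite, has a strictly positive kernel, and is compact from $L^2$ to $C(\overline{\mathcal D})$. The energy $\mathcal E[q]=\frac12\langle q-h,G(q-h)\rangle$ and the circulation $\mathcal C[q]=\langle q\rangle$ are therefore weakly continuous.

**Variational problem.** As in [6], the equilibria are the solutions of
$$S(E,\Gamma)=\max_q\{\mathcal S[q]=\langle s(q)\rangle\ |\ \mathcal E[q]=E,\ \mathcal C[q]=\Gamma\}.\tag{1}$$
We assume that $s$ is smooth on an open interval $I$, with $s''\le-c<0$ and $s'(I)=\mathbb R$. We extend it by its limits at the ends of $I$ and by $-\infty$ beyond. The superlevel sets of $\mathcal S$ are then weakly compact in $L^2$. Hence (1) has a solution whenever $(E,\Gamma)$ is *accessible*, that is, attained by a field of finite entropy.

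A prior vorticity distribution $\Pi$ defines the entropy
$$s_\Pi(q)=\inf_\xi\Big\{\log\int e^{\xi\omega}\,\Pi(d\omega)-\xi q\Big\}.\tag{2}$$
For such entropies the solutions of (1) are RSM equilibria [14]. The standard Gaussian $\mathcal N$ gives $s=-q^2/2$. The two-level prior on $\pm1$ gives $-s'=\operatorname{artanh}$.

**Dual variational problems.** Canonical equilibria minimize $-\mathcal S+\beta\mathcal E$ at fixed circulation. Grand canonical equilibria minimize $\mathcal J=-\mathcal S+\beta\mathcal E+\gamma\mathcal C$ without constraint. We call $(E,\Gamma)$ an *equivalence point* if it is attained by a grand canonical equilibrium. All solutions of (1) at such a point minimize the same $\mathcal J$.

**The grand canonical ensemble.**

**Theorem 1.** *(a) For any $\mathcal D,R,h,s$, in a neighborhood of each equivalence point with $E>0$, problem (1) has a unique solution. This solution and $S$ depend smoothly on $(E,\Gamma)$. In particular, no microcanonical transition of any order and no symmetry breaking occurs there.*

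*(b) Let $h=0$ and let $s$ be even. For accessible $E>0$, let $\Gamma_*(E)$ be the least value of $|\mathcal C|$ among the maximizers of $\mathcal S$ under the sole constraint $\mathcal E=E$. Then $\Gamma_*(E)>0$, and no point with $|\Gamma|<\Gamma_*(E)$ is an equivalence point.*

*(c) Suppose in addition that $I$ is bounded and that $g(q)=-s'(q)/q$ is strictly increasing for $q>0$. Then every interior point of the accessible set with $|\Gamma|\ge\Gamma_*(E)$ is an equivalence point.*

For $s=-q^2/2$, the curve $|\Gamma|=\Gamma_*(E)$ is the parabola of [6]. Part (c) applies to the two-level entropy.

*Proof of (a).* Let $q$ minimize $\mathcal J$. Varying $q$ along segments and using the concavity of $s$ gives
$$-s'(q)=\beta\psi-\gamma.\tag{3}$$
So $q$ is continuous, with values in a compact subset of $I$.

If $\beta\ge0$, then $\mathcal J$ is strictly convex. If $\beta<0$, we use the identity
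$$\mathcal J[q\vee q']+\mathcal J[q\wedge q']-\mathcal J[q]-\mathcal J[q']=\beta\langle(q-q')_+,G(q-q')_-\rangle .$$
For two minimizers the left side is nonnegative. Since the kernel of $G$ is positive, any two minimizers are ordered. Minimizers with equal circulation therefore coincide, and (1) has a unique solution at $(E,\Gamma)$.

The second variation $H(u)=-\langle s''(q)u^2\rangle+\beta\langle u,Gu\rangle$ is nonnegative. Moreover,
$$H(u)>0\quad\text{if }u\ne0\text{ and }\langle u\rangle=0.\tag{4}$$
This is clear for $\beta\ge0$. For $\beta<0$ it follows from $H(u)>H(|u|)\ge0$.

Now linearize (3) and the two constraints in $(q,\beta,\gamma)\in C(\overline{\mathcal D})\times\mathbb R^2$. The resulting operator is invertible plus compact. An element $(u,\dot\beta,\dot\gamma)$ of its kernel has $\langle u\rangle=0$ and $H(u)=0$, so $u=0$. Then $\dot\beta\psi=\dot\gamma$, and both numbers vanish because $\psi$ is not constant. The implicit function theorem gives a smooth branch $\tilde q$ of critical points near $(E,\Gamma)$.

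Suppose that at points $(E_n,\Gamma_n)\to(E,\Gamma)$ there were maximizers $q_n\ne\tilde q_n$. Their weak limit points solve (1) at $(E,\Gamma)$, so $u_n=q_n-\tilde q_n\rightharpoonup0$. Taylor's formula at the critical point $\tilde q_n$ gives
$$\langle a_nu_n^2\rangle+\beta_n\langle u_n,Gu_n\rangle\le0,\qquad a_n=-2\int_0^1(1-t)\,s''(\tilde q_n+tu_n)\,dt\ge c .$$
Since $G$ is compact, $\|u_n\|\to0$, and $a_n\to-s''(q)$ almost everywhere along a subsequence. The same inequality shows that a weak limit point $u$ of $u_n/\|u_n\|$ is nonzero and satisfies $H(u)\le0$. As $\langle u\rangle=0$, this contradicts (4). ∎

*Proof of (b).* A maximizer $q$ at fixed energy has one sign. Otherwise $\mathcal E[|q|]>E$, and $t|q|$ has energy $E$ and larger entropy for some $t<1$. Weak compactness then gives $\Gamma_*>0$.

Suppose that a minimizer $q$ of $\mathcal J$ has energy $E$ and $|\mathcal C[q]|<\Gamma_*$. Choose a maximizer $q_E$ at fixed energy with $\gamma\,\mathcal C[q_E]=-|\gamma|\Gamma_*$. Then $\mathcal J[q]\le\mathcal J[q_E]$ implies $\mathcal S[q]\ge\mathcal S[q_E]$. So $q$ is also such a maximizer, contrary to the definition of $\Gamma_*$. ∎

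*Proof of (c).* The function $\min\mathcal J-\beta E-\gamma\Gamma$ of $(\beta,\gamma)$ is finite and concave. It tends to $-\infty$ at infinity because $(E,\Gamma)$ is an interior point. At its maximum, Danskin's envelope theorem places $(E,\Gamma)$ in the convex hull of the values $(\mathcal E,\mathcal C)$ of the minimizers of $\mathcal J$. If the minimizer is unique, we are done.

Otherwise $\beta<0$, and by symmetry we may assume $\gamma\le0$. Comparison with $|q|$ shows that minimizers have one sign, and that they are nonnegative if $\gamma<0$. Two nonzero nonnegative minimizers are strictly positive by (3), and they are ordered, say $q_1\le q_2$. Cross-multiplying their equations (3) gives
$$\langle q_1q_2\,(g(q_2)-g(q_1))\rangle=|\gamma|\langle q_1-q_2\rangle\le0,$$
so $q_1=q_2$. The zero field is critical only if $\gamma=0$. In that case any nonzero critical point has
$$\mathcal J[q]-\mathcal J[0]=\langle s(0)-s(q)+\tfrac12qs'(q)\rangle<0,$$
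because $g$ is increasing.

Hence $\gamma=0$ and the minimizers form a pair $\pm q$. They are the only maximizers of $\mathcal S$ at energy $E$. So $|\Gamma|\le\Gamma_*(E)$, equality holds by assumption, and one of $\pm q$ attains $(E,\Gamma)$. ∎

**Universality in the disk.** From now on $\mathcal D$ is the unit disk and $R=\infty$. Let $k=3.8317\ldots$ be the first positive zero of $J_1$, and let $\mu=k^2$. We consider two fixed models.

- The *Euler model* has $h=0$ and circulation $\Gamma_0=0$.
- The *saddle model* has $h=r^2(\alpha+\cos2\theta)$ and $\Gamma_0=\pi\alpha(\frac12-\frac4\mu)$. Here $\alpha\in(0,\frac1{10}]$ is fixed once and for all, outside a countable set given by Lemma 2.

Let $\Lambda$ be a closed cube of external parameters, of any finite dimension. A *Landau function* is a smooth function $\Phi(m,e,\lambda)$ on $M\times[-1,1]\times\Lambda$, with $M\subset\mathbb R^2$, whose maximum over $m$ is never attained on $\partial M$.

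- In the Euler model, $M=\{1\le|m|\le2\}$ and $\Phi$ depends on $m$ only through $|m|$.
- In the saddle model, $M=\{|m|\le2\}$ and $\Phi$ is even in $m_1$ and in $m_2$. We also allow a compact set $B$ of slopes such that, for $b\in B$ and $\lambda\in\Lambda$, the maximum of $\Phi-be$ over $(m,e)$ is never attained at $e=\pm1$.

**Theorem 2.** *Fix either model, a Landau function $\Phi$, an integer $\ell$ and $\eta>0$. There exist a smooth family of priors with $|d\Pi_\lambda/d\mathcal N-1|<\eta$, a Landau function $\tilde\Phi$ with $\|\tilde\Phi-\Phi\|_{C^\ell}<\eta$, constants $E_*,\beta_0$ and $c_1,c_2>0$, and a smooth function $S_0$, with the following properties.*

*(a) For all $|e|\le1$ and $\lambda\in\Lambda$,*
$$S_\lambda(E_*+c_1e,\Gamma_0)=S_0(\lambda)+\beta_0c_1e+c_2\max_{m\in M}\tilde\Phi(m,e,\lambda).\tag{5}$$
*The solutions of (1) are the members of a smooth family $q(m,e,\lambda)$ for which $m$ maximizes $\tilde\Phi$. The order parameter $m$ is a fixed multiple of the projection of $q$ on the dipoles $J_1(kr)\cos\theta$ and $J_1(kr)\sin\theta$.*

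*(b) In the saddle model, for $b\in B$, the canonical equilibria at $\beta=\beta_0+c_2b/c_1$ are exactly the $q(m,e,\lambda)$ for which $(m,e)$ maximizes $\tilde\Phi-be$.*

*(c) One can require $\tilde\Phi$ and $\Phi$ to have the same Taylor polynomials of order $\ell$ at any given finite set of points.*

Replacing $\Phi$ by $\Phi+b_0e$ only shifts $\beta_0$ and $B$. We may therefore assume $B\subset(0,\infty)$ in the proof.

**Solutions of the quadratic problem.** Consider $G$ compressed to fields of zero mean. An eigenfunction with eigenvalue $1/k'^2$ solves $-\Delta u=k'^2u$ and is constant on the boundary. Separation of variables gives $J_1(k')=0$ for radial modes and $J_n(k')=0$ for angular order $n\ge1$. The largest eigenvalue is thus $1/\mu$, and its eigenspace is spanned by the components of
$$\boldsymbol\phi=(\phi_0,\phi_1,\phi_2)=\big(J_0(kr),\ \sqrt2J_1(kr)\cos\theta,\ \sqrt2J_1(kr)\sin\theta\big).$$
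These are orthogonal, with common squared norm $n_0=\pi J_0(k)^2$. Let $V'$ be the space of zero mean fields orthogonal to them. On $V'$, the form $Q(w)=\|w\|^2-\mu\langle w,Gw\rangle$ is coercive.

In the Euler model we put $q_*=\phi_0$. In the saddle model we put
$$q_*=\alpha(r^2-4/\mu)+\zeta\cos2\theta,\qquad \zeta=r^2-J_2(kr)/J_2(k).$$
In both cases $\langle q_*\rangle=\Gamma_0$. Also $-\Delta q_*=\mu(q_*-h)$ and $q_*$ is constant on the boundary, so $q_*-\mu G(q_*-h)$ is constant.

The field $q_*$ is orthogonal to $\phi_1$ and $\phi_2$. The number $a=\langle q_*,\phi_0\rangle/n_0$ equals $1$ in the Euler model and $4\alpha/(\mu J_0(k))$ in the saddle model, so $a\ne0$.

Every field of circulation $\Gamma_0$ can be written $q=q_*+v\cdot\boldsymbol\phi+w$, with $v\in\mathbb R^3$ and $w\in V'$. With $E_*=\mathcal E[q_*]$, expansion gives
$$-\tfrac12\|q\|^2=\text{const}-\mu\,\mathcal E[q]-\tfrac12Q(w),\tag{6}$$
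$$\mathcal E[q]=E_*+\frac{n_0}{2\mu}\,y(v)+L(w),\tag{7}$$
where $y(v)=2av_0+|v|^2$ and $L(w)=\langle q_*,w\rangle/\mu+\frac12\langle w,Gw\rangle$.

The maximizers of the quadratic entropy at energies near $E_*$ thus form spheres $y=\text{const}$, $w=0$. A perturbation $\sigma$ of $s$ lifts this degeneracy through
$$W_\sigma(v)=\langle\sigma(q_*+v\cdot\boldsymbol\phi)\rangle .$$
Since $a\ne0$, the map $z=(v_1,v_2,y(v))$ is a smooth chart near $v=0$. The next two lemmas give global and local control of $W_\sigma$.

**Confinement.**

**Lemma 1.** *Suppose that the range of $q_*+v\cdot\boldsymbol\phi$ is contained in the range of $q_*$. In the Euler model, suppose also that $y(v)=0$. Then $v=0$.*

*Proof.* Write $x=kr$.

In the Euler model the field is $\mathbf n\cdot\boldsymbol\phi$, where $\mathbf n=(1+v_0,v_1,v_2)$ is a unit vector. Since $(J_0^2+J_1^2)'=-2J_1^2/x$, we have $|\boldsymbol\phi|>|J_0(k)|$ in the open disk. The direction of $\boldsymbol\phi$ covers the unit sphere, and it is $(-1,0,0)$ on the boundary. If $v\ne0$, there is therefore an interior point where $\boldsymbol\phi=-|\boldsymbol\phi|\mathbf n$. At that point $\mathbf n\cdot\boldsymbol\phi<J_0(k)=\min q_*$, a contradiction.

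In the saddle model, $\zeta\le0$ because $J_2(x)/x^2$ decreases on $(0,k)$. Up to a constant, the minimum and maximum of $q_*$ over $\theta$ are thus $\alpha r^2+\zeta$ and $\alpha r^2-\zeta$. For $0<x^2\le6$, the alternating series of $J_2$ gives
$$\frac{J_2'(x)}x\ge\frac14-\frac{x^2}{24}+\frac{x^4}{512}-\frac{x^6}{23040}>0.0609>\frac{2(1+\alpha)J_2(k)}{\mu}.$$
Here the polynomial is decreasing in $x^2$, and we used $J_2(k)<0.403$ and $\mu>14.68$. On this range, $\alpha r^2+\zeta$ therefore decreases strictly and $\alpha r^2-\zeta$ increases strictly.

So all global extrema of $q_*$ lie in $x^2\ge6$, where $J_0<0$. The minima are interior, because $\alpha r^2+\zeta$ takes negative values and is positive on the boundary.

Extrema come in antipodal pairs, and $d=v_1\phi_1+v_2\phi_2$ is odd. The hypothesis gives $v_0\le0$ at a pair of minima and $v_0\ge0$ at a pair of maxima. Hence $v_0=0$, and $d$ vanishes at the minima. These points then minimize $q_*+d$ as well, so $\partial_\theta d$ also vanishes there. But $d^2+(\partial_\theta d)^2=2(v_1^2+v_2^2)J_1^2$, and $J_1>0$ at these points. So $v=0$. ∎

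**Freedom of the Taylor coefficients.** In the Euler model, we call a monomial *allowed* if it is $(z_1^2+z_2^2)^jz_3^i$ with $j\ne1$. In the saddle model, the allowed monomials are those even in $z_1$ and in $z_2$.

**Lemma 2.** *In the Euler model, and in the saddle model for all but countably many $\alpha$, the following holds for every $N$. Each allowed monomial of degree at most $N$ equals $W_\sigma+O(|z|^{N+1})$ for some $\sigma\in C_c^\infty(\mathbb R)$.*

We use Siegel's theorem that the functions $x$, $J_0(x)$, $J_1(x)$ are algebraically independent over $\mathbb C$ [15].

*Proof for the Euler model.* The function $W_\sigma$ is rotation invariant. At fixed $y$, put $\rho=\sqrt{1+y}$, so that $1+v_0=(\rho^2-z_1^2-z_2^2)^{1/2}$. The coefficient of $z_1^2+z_2^2$ in $W_\sigma$ is
$$\frac{\pi}{\mu\rho}\int_0^k\big[\rho\,\sigma''(\rho J_0)J_1^2-\sigma'(\rho J_0)J_0\big]x\,dx=-\frac\pi{\mu\rho}\big[xJ_1\sigma'(\rho J_0)\big]_0^k=0 .$$
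So the Taylor series of $W_\sigma$ in $z$ contains only allowed monomials.

By counting dimensions, it now suffices to show that the coefficients of $v_0^i(v_1^2+v_2^2)^j$ with $j\ne1$ are linearly independent functionals of $\sigma$. With $t=J_0(x)$, they are nonzero multiples of
$$\int_{J_0(k)}^1\sigma^{(i+2j)}(t)\,t^i\,xJ_1^{2j-1}\,dt .$$
Put $X=x^2$ and $Y=xJ_1$, so that $t,X,Y$ are algebraically independent. After integration by parts, a linear relation would read
$$\sum_{i,j}c_{ij}\,D^{i+2j}\big(t^iX^{1-j}Y^{2j-1}\big)=0,\qquad D=\frac d{dt}=\partial_t-\frac{2X}Y\partial_X-\frac{Xt}Y\partial_Y .$$
The first two terms of $D$ preserve the power of $X$, and the third raises it. Take the largest $j$ that occurs. The coefficient of $X^{1-j}$ is
$$Y^{2j-1}\sum_ic_{ij}\big(\partial_t+2(j-1)/Y\big)^{i+2j}t^i .$$
Since $j\ne1$, its term of highest degree in $t$ does not vanish. This is a contradiction. ∎

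*Proof for the saddle model.* The chart $z$ respects both parities. It therefore suffices to prove that the Taylor coefficients of $W_\sigma$ in $v$ that are even in $v_1$ and $v_2$ are independent up to order $N$.

Put $\tau=1/\alpha$. After an affine change of the argument of $\sigma$, and an invertible recombination of the angular factors, these coefficients become
$$T_{ijl}=\big\langle\sigma^{(i+2j)}(r^2+\tau\zeta\cos2\theta)\,J_0^iJ_1^{2j}\cos2l\theta\big\rangle,\qquad 0\le l\le j,\quad i+2j\le N.$$
For polynomial $\sigma$, $T_{ijl}$ is a polynomial in $\tau$ divisible by $\tau^l$. At $\tau=0$, the quotient $\tau^{-l}T_{ijl}$ is a nonzero multiple of
$$\int_0^1\sigma^{(i+2j+l)}(t)\,J_0^iJ_1^{2j}\zeta^l\,dt,\qquad t=r^2 .$$
We claim that these limiting functionals are independent.

A relation valid for polynomials holds by density for all smooth $\sigma$. It gives
$$\sum_n(-d/dt)^nF_n(J_0,J_1,\zeta)=0,$$
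where $F_n$ is a homogeneous polynomial of degree $n$, and distinct triples $(i,j,l)$ give distinct monomials. Grade the ring $\mathbb R[x,x^{-1},J_0,J_1]$ by the degree in $(J_0,J_1)$. The derivation $d/dt=(\mu/2x)\,d/dx$ preserves this degree. The degree one part of $\zeta$ is $-J_2/J_2(k)$, where $J_2=2J_1/x-J_0$.

For the largest $n$ with $F_n\ne0$, we obtain $(d/dt)^nF=0$, where $F=F_n(J_0,J_1,-J_2/J_2(k))$. If $n=0$, this says $F=0$. If $n\ge1$, then $F$ is a polynomial in $t$ and is also homogeneous of degree $n$, so again $F=0$. But $J_0,J_1,J_2$ generate the same field as $x,J_0,J_1$, so they are algebraically independent. Hence $F_n=0$, a contradiction that proves the claim.

It follows that, for a suitable finite family of polynomials $\sigma$, the determinant of the $T_{ijl}$ is a nonzero polynomial in $\tau$. Each $N$ therefore excludes only finitely many $\alpha$. Finally, we cut off $\sigma$ outside a large interval. ∎

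**Construction of the entropy.** Given $\delta>0$, we write $(m,e)=z/\delta$ in the chart and $e=y(v)/\delta$ everywhere. Let $Z=M\times[-1,1]$.

**Lemma 3.** *There exist $\delta>0$ and a smooth function $\sigma(q,\lambda)$, compactly supported in $q$, such that $W=W_\sigma$ has these properties.*

*(i) $W$ is as close to $\Phi$ as we wish in $C^\ell(Z\times\Lambda)$.*

*(ii) For $|e|\le1$, all maximizers of $W$ on the sphere $y=\delta e$ lie in the chart, with $m$ in the interior of $M$.*

*(iii) In the saddle model, for $b\in B$, all maximizers of $W-be$ over $v\in\mathbb R^3$ have $|e|<1$.*

*Proof.* Put $\varrho=\max(|m|,|e|)$.

*Step 1: a polynomial.* Extend $\Phi$ smoothly and symmetrically beyond $Z$. Outside a thin neighborhood of $Z$, use a cutoff to make it equal to a very negative constant $\Phi_0$. The hypotheses on $\Phi$ are strict inequalities on compact sets. Hence the maxima in (ii) and (iii), taken over $\varrho\le4$, are still attained only at the required places, and this persists under uniformly small perturbations.

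Approximate the extension in $C^\ell$ on $\{\varrho\le4\}\times\Lambda$ by a polynomial $P_0$, and average over the symmetry group. In the Euler model, approximate the smooth function $(\Phi-\Phi_0)/|m|^4$ instead, then multiply by $|m|^4$ and add $\Phi_0$. In both cases $P_0$ contains only allowed monomials. For large even $N$, set
$$P=P_0-3^{-N}(|m|^N+e^N).$$
Then $P\le P_0$ everywhere, $P$ is $C^\ell$-close to $P_0$ on $Z$, and $P\le-\frac12(\varrho/3)^N$ for $\varrho\ge4$. We take $N$ so large that $-\frac14(\varrho/3)^N$ cannot compete in (ii) or (iii) when $\varrho\ge4$.

*Step 2: local realization.* Write $P=\sum_\nu P_\nu(\lambda)M_\nu$, with $M_\nu$ an allowed monomial of degree $d_\nu\le N$. Let $\sigma_\nu$ be the function that Lemma 2 gives for $M_\nu$, and put
$$\sigma^\delta=\sum_\nu P_\nu(\lambda)\,\delta^{-d_\nu}\sigma_\nu .$$
Then $W_{\sigma^\delta}-P=O(\delta)$ in $C^\ell$ on $\{\varrho\le4\}\times\Lambda$. Throughout a fixed chart we also have $|W_{\sigma^\delta}-P|\le C\delta\varrho^{N+1}$, with $C$ independent of $\delta\le1$.

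Choose $r_0$ so small that $Cr_0\le3^{-N}/4$, and let $U$ be the part of the chart where $\delta\varrho<r_0$. As a set of points $v$, $U$ does not depend on $\delta$. In $U$, we have $W_{\sigma^\delta}\le-\frac14(\varrho/3)^N$ for $\varrho\ge4$. So for small $\delta$, (i) holds, and (ii) and (iii) hold for the maxima taken over $U$.

*Step 3: a barrier.* Let $I_\kappa$ be the closed $\kappa$-neighborhood of the range of $q_*$. By Lemma 1 and compactness, there is $\kappa>0$ such that $q_*+v\cdot\boldsymbol\phi$ takes a value outside $I_\kappa$ whenever $v\notin U$. In the Euler model we assert this only for $|y|\le\kappa$. Fix $\delta<\kappa$ so small that the fields corresponding to $Z$ take all their values in $I_\kappa$.

In the Euler model, let $K=\{v\notin U:|y|\le\delta\}$. In the saddle model, let $K=\{v\notin U:y\le y_1\}$. Here $y_1\ge\delta$ is so large that points with $y>y_1$ cannot compete in (iii). Such a $y_1$ exists because $\sigma^\delta$ is bounded and $B\subset(0,\infty)$.

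Choose $\chi\in C_c^\infty$, with $\chi\ge0$, that vanishes on $I_\kappa$ and is positive at all other values taken by the fields of $K$. Then $W_\chi\ge0$ everywhere, $W_\chi=0$ on $Z$, and $W_\chi>0$ on the compact set $K$. The function $\sigma=\sigma^\delta-A\chi$ has all three properties for large $A$. ∎

We now produce the priors. Properties (i)–(iii) survive any change of $\sigma$ that is uniformly small together with $\ell$ derivatives. After a smooth truncation of its Fourier transform in $q$, we may therefore assume $\sigma=p*\mathcal N$, with $p(\cdot,\lambda)$ a real Schwartz function.

For small $\epsilon>0$, let $\Pi_\lambda$ be the probability measure proportional to $(1+\epsilon p)\mathcal N$. By (2), up to a smooth function of $\lambda$,
$$s_{\Pi_\lambda}(q)=-\frac{q^2}2+\min_u\Big\{\frac{u^2}2+\log\big(1+\epsilon\sigma(q+u,\lambda)\big)\Big\}=-\frac{q^2}2+\epsilon\,\sigma_\epsilon(q,\lambda).$$
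The minimum is unique and nondegenerate. So $\sigma_\epsilon$ is smooth in $(q,\lambda,\epsilon)$, it is bounded together with each derivative, and $\sigma_0=\sigma$.

**The microcanonical ensemble.** We prove Theorem 2(a), with $c_1=n_0\delta/2\mu$, $c_2=\epsilon$ and $\beta_0=-\mu$. By (6), solving (1) at $E=E_*+c_1e$ amounts to maximizing
$$\mathcal F=-\tfrac12Q(w)+\epsilon\langle\sigma_\epsilon(q,\lambda)\rangle$$
under the constraint (7).

Comparison with fields having $w=0$ shows that any maximizer has $\|w\|=O(\sqrt\epsilon)$. It also shows that, as $\epsilon\to0$, every limit point of $v$ maximizes $W$ on its sphere. By (ii) and compactness in $(e,\lambda)$, for small $\epsilon$ all maximizers lie in the chart, with $m=(v_1,v_2)/\delta$ in the interior of $M$. There we can solve the constraint:
$$v_0=-a+\operatorname{sgn}(a)\sqrt{a^2+\delta e-\delta^2|m|^2-2\mu L(w)/n_0}.$$

Fix $(m,e,\lambda)$. Then $\mathcal F$ is a function of $w$ on a small ball of $V'$ that does not depend on $\epsilon$. It is strictly concave for small $\epsilon$, because $Q$ is coercive and $\sigma_\epsilon'$ and $\sigma_\epsilon''$ are bounded. With $\mathsf P$ the orthogonal projection on $V'$, its critical point equation is
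$$(1-\mu\mathsf PG)\,w=\epsilon\,\mathsf P\big[\sigma_\epsilon'(q)+\langle\sigma_\epsilon'(q)\phi_0\rangle\nabla_wv_0\big].$$
Here $\nabla_wv_0$ is a scalar multiple of $\mathsf P(q_*/\mu+Gw)$.

This is a smooth equation in $V'\cap C(\overline{\mathcal D})$. The operator on the left is injective and differs from the identity by a compact operator, so it is invertible. The implicit function theorem gives a solution $w=O(\epsilon)$ that is smooth in $(m,e,\lambda,\epsilon)$. By strict concavity, it is the unique maximizer in the ball.

Define $\tilde\Phi=\mathcal F/\epsilon$ at this solution. Uniqueness shows that $\tilde\Phi$ has the symmetries of the model. It is smooth up to $\epsilon=0$, where it equals $W$. Together with (i), this proves (a). ∎

**The canonical ensemble.** At $\beta=-\mu+\epsilon b/c_1$, canonical equilibria maximize
$$-\tfrac12Q(w)+\epsilon\big[\langle\sigma_\epsilon(q,\lambda)\rangle-b\,(\mathcal E[q]-E_*)/c_1\big].$$
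Since $b>0$ and $\sigma_\epsilon$ is bounded, the superlevel sets are bounded and maximizers exist. They have bounded energy and $\|w\|=O(\sqrt\epsilon)$. As $\epsilon\to0$, the limit points of $v$ maximize $W-be$.

By (iii), for small $\epsilon$ every canonical equilibrium has $|\mathcal E-E_*|<c_1$. It also solves (1) at its own energy, so (b) follows from (a). ∎

It remains to prove (c). Let $\mathcal T$ be the finite dimensional space of collections of Taylor polynomials, of order $\ell$ at the given points, of smooth functions with the symmetries of $\Phi$. Choose such functions $\Phi_t$, linear in $t\in\mathcal T$, with Taylor data $t$.

Apply (a) and (b) to $\Phi+\Phi_t$, treating $t$ in a small cube as extra parameters. The map sending $t$ to the Taylor data of $\tilde\Phi-\Phi$ is then as close to the identity as we wish. By Brouwer's theorem it has a zero, and we fix $t$ at this value. ∎

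**Description of phase transitions.** Suppose that $\Phi(\cdot,e_0,\lambda_0)$ has finitely many maximizers up to symmetry. Suppose also that each has finite order, meaning that $\Phi$ drops at least like a power $\mathrm{dist}^n$ of the distance to them.

Apply Theorem 2(c) at these points with $\ell\ge n$. Then $|\tilde\Phi-\Phi|\le C\eta\,\mathrm{dist}^\ell$ at $(e_0,\lambda_0)$. For small $\eta$, $\tilde\Phi$ therefore has exactly the same global maximizers as $\Phi$, with the same derivatives up to order $\ell$ in all variables. The same argument applies to $\Phi-be$. We obtain:

**Corollary.** *Consider a singularity defined by finitely many global maxima of finite order and by conditions on finitely many derivatives at those maxima. If it involves one order parameter and no symmetry, it occurs in the microcanonical ensemble of the Euler model. If it involves at most two order parameters, each with or without a parity symmetry, it occurs in the saddle model, whether it is microcanonical or canonical.*

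An order parameter without symmetry is represented by $u=|m|-\frac32$ in the Euler model. In the saddle model it is represented by $m_i$ near a nonzero value, and the equilibria come with their mirror images.

The singularities of [1] are defined by conditions of this kind. The table gives $\Phi$ near its maximizers; elsewhere we choose it lower.

| Transition | Model | $\Phi$ |
|---|---|---|
| Any number of first order transitions | Euler | $S_j(e,\lambda)-(u-u_j)^2$ near $u_j$, with $S_j$ tangent lines of $e^2$ |
| Triple point | Euler | the same, with $(S_j)=(-e,\lambda,e)$ |
| Azeotropy | Euler | the same, with $(S_j)=(0,\lambda-e^2)$ |
| Critical ($n=2$) and multicritical points | Euler | $-u^{2n}+eu+\sum_{j=2}^{2n-2}\lambda_ju^j$ |
| Second order azeotropy | saddle | $-m_1^4+(\lambda-e^2)m_1^2-m_2^2$ |
| Tricritical point | saddle | $-m_1^6+\lambda m_1^4+em_1^2-m_2^2$ |
| Bicritical ($g>1$) and tetracritical ($-1<g<1$) points | saddle | $-m_1^4-m_2^4-2gm_1^2m_2^2+(e+\lambda)m_1^2+(e-\lambda)m_2^2$ |

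Any smooth function of $(e,\lambda)$ may be added to $\Phi$, or to a single branch. This sets the sign of the specific heat on the branches. In the saddle model it also sets their position relative to the concave envelope, which gives the canonical critical points, triple points and azeotropy of [1].

For example, for every $n\ge2$, Euler flows in the disk have critical points at which $|\beta-\beta_c|$ behaves like $|E-E_c|^{1/(2n-1)}$.

**Conclusion.** For every strongly concave entropy, the equilibria of these flows are unique and smooth wherever the grand canonical ensemble reaches them. Outside that region, two fixed models already contain all singularities of finite order with up to two order parameters. The bicritical point and azeotropy of [6] are two members of this infinite family.

Theorem 2 has limits. It is proved only in the disk, and we have not proved its canonical part for the Euler model. The priors are constructed for the purpose and the energy window is narrow, so the theorem does not predict which transitions a particular experiment will show. Finally, problem (1) does not constrain the angular momentum, which is conserved in the Euler model but not in the saddle model. Whether universality holds in every domain remains open.
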